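# A short proof of Limonchenko's theorem on Massey products in highly connected moment-angle manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limonchenko's theorem says that a certain family of moment-angle manifolds contains, for all $l,r\ge2$, an $l$-connected member with a strictly defined nontrivial $r$-fold Massey product. We prove it using one monomial defining system and an elementary gauge transformation. The original proof considers only multigraded defining systems. A further degree count proves the theorem with all defining systems allowed, and two examples show that this distinction matters.

## 1. The theorem and earlier work

Coefficients lie in $\Bbbk$, which is $\mathbb Z$ or any field. Simplicial complexes are finite and have no ghost vertices. We write $L_I$ for the full subcomplex of $L$ on $I$, and $\mathcal Z_L=(D^2,S^1)^L$ for the moment-angle complex.

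Given positive integers $J=(m_p)$ indexed by the vertices of $L$, the *multiwedge* $L(J)$ replaces each vertex $p$ by a block of $m_p$ vertices. Its minimal non-faces are the unions of the blocks over the minimal non-faces of $L$.

### The family

For $n\ge2$ write $i'=n+i$. Let $K=K(n)$ be the complex on $[2n]=\{1,\dots,n,1',\dots,n'\}$ with minimal non-faces
$$
\{i,j'\},\qquad 1\le i\le j\le n,\quad (i,j)\ne(1,n). \tag{1}
$$
In particular, $\{1,\dots,n\}$ and $\{1',\dots,n'\}$ are simplices.

Take an $n$-cube with opposite facets $F_i,F_{i'}$. Cut off the faces $F_i\cap F_{j'}$ with $i<j$ and $(i,j)\ne(1,n)$, in any order. The nerve $L$ of the resulting polytope $P(n)$ contains $K$ as a full subcomplex. Call the other vertices of $L$ *extra*.

For $s\ge1$ put $m_i=s$ and $m_{i'}=1$. As in [L2, Definition 3.5], the extra multiplicities are arbitrary subject to two *admissibility* conditions: they equal $1$ if $s=1$, and every minimal non-face of $L(J)$ has at least $s+1$ vertices.

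Then $L(J)$ is the nerve of a simple polytope $P(n,s)$ [BBCG], so $\mathcal Z_{L(J)}$ is a smooth closed manifold with a torus action [BP]. Let $\mathcal F$ be the family of these manifolds.

A Massey product is *nontrivial* if it does not contain $0$, and *strictly defined* if it has exactly one element.

**Theorem 1** (Limonchenko [L2, Theorem 3.6]). *For all $l,r\ge2$ there is an $l$-connected $M\in\mathcal F$ with a strictly defined nontrivial $r$-fold Massey product in $H^*(M)$.*

### Earlier proofs

Baskakov [Ba] found the first nontrivial triple products in moment-angle complexes. Limonchenko introduced $P(n)$ and its $n$-fold product in [L1].

The proof of Theorem 1 in [L2] has three parts:

1. A criterion for existence and uniqueness (Lemma 3.3 there) is proved by several nested inductions.
2. Its hypotheses are checked using Ayzenberg's formula for Betti numbers of multiwedges.
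3. The value of the product is stated as the result of a calculation.

The theorem is taken up in [BL, LM] and applied to Milnor fibres in [IN]. Grbić and Linton [GL] give a much more general construction by joins and star deletions, which Suciu [Su] uses for highly connected examples. It rests on detailed simplicial cochain computations and gives nontriviality, but not strictness in general. I know of no shorter proof of Theorem 1 than the original.

Both [L2, §3] and [GL, §2.2] take each entry of a defining system to lie in the sum of the multidegrees of the corresponding classes. We call such systems *multigraded*. The ordinary definition of a Massey product prescribes only the total degrees of the entries. We treat both conventions.

### What is proved here

**Theorem 2.** *Let $n\ge2$ and $s\ge1$. Let $L$ be any complex containing $K(n)$ as a full subcomplex, and let $J$ be any multiplicities with $m_i=s$ and $m_{i'}=1$. Put $M=\mathcal Z_{L(J)}$, and let $\alpha_i\in H^{2s+1}(M)$ be the class of the non-face $\{i,i'\}$.*

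*Then $\langle\alpha_1,\dots,\alpha_n\rangle$ has a multigraded defining system with a nonzero value $\Omega\in H^{2sn+2}(M)$. Moreover:*

* **(a)** *Every multigraded defining system has value $\Omega$.*
* **(b)** *If $2s>n$, then no defining system, multigraded or not, has value $0$.*
* **(c)** *If $2s>n$ and $m_z>sn$ for every extra vertex $z$, then every defining system has value $\Omega$.*

Part (a), with the existence of $\Omega$, is the conclusion of the argument in [L2], for all parameters allowed there. What is new is its proof (§§3–4). One use of the Leibniz rule gives both existence and the value. Uniqueness needs only that two simplices joined by an edge form a connected complex.

Parts (b) and (c), proved in §5, appear to be new. Section 6 shows that their hypotheses cannot be dropped.

**Proof of Theorem 1 from Theorem 2.** Give $D^2$ one cell in each of the dimensions $0,1,2$. If $J$ is admissible, every cell of the ambient polydisc that is missing from $M$ has at least $s+1$ two-dimensional factors. So $M$ contains the $(2s+1)$-skeleton of the polydisc and is $2s$-connected.

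Take $n=r$ and $2s\ge l$. Part (a) gives Theorem 1 in the multigraded convention, for every admissible choice of extra multiplicities.

For the ordinary convention, also take $2s>r$, so that $s\ge2$, and take all $m_z>sr$. This choice is admissible, because a minimal non-face of $L$ has at least two vertices and is not contained in the simplex $\{1',\dots,n'\}$. Hence $M\in\mathcal F$, and (c) applies. ∎

## 2. The standard model

Let $R=R(L,J)$ be the differential graded algebra (dga)
$$
R=\Lambda[u_p]\otimes\Bbbk[v_p]\Big/\Big(u_pv_p,\ \ v_p^2,\ \ \prod_{p\in\sigma}v_p\ \text{ for }\sigma\notin L\Big),
$$
where $p$ runs over the vertices of $L$, $\deg u_p=2m_p-1$, and $du_p=v_p$. Write $R(L)$ when all $m_p=1$.

We use two general results.

* For every complex $\Sigma$, the singular cochain algebra of $\mathcal Z_\Sigma$ is quasi-isomorphic as a dga to $R(\Sigma)$. This is [F, Theorem 1.1]. Its chain version [F, Theorem 2.1] gives arbitrary coefficients.
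* Quasi-isomorphisms of dgas identify Massey products [Ma, Theorem 1.5].

The following routine observation lets us compute in $R$.

**Lemma 3.** *The assignments $u_p\mapsto u_{p1}v_{p2}\cdots v_{pm_p}$ and $v_p\mapsto v_{p1}\cdots v_{pm_p}$ define a quasi-isomorphism of dgas $R\to R(L(J))$.*

*Proof.* The assignments respect the relations and the differential. Let $T_p$ be the algebra $R(\Delta)$ of the full simplex on the block of $p$. Let $S_p\subset T_p$ be spanned by $1$ and the images of $u_p,v_p$. Both have cohomology $\Bbbk\cdot1$, and the quotient is free. So $T_p=S_p\oplus N_p$ with $N_p$ a contractible complex.

Now $R(L(J))$ is the quotient of $\bigotimes_pT_p$ by the products $\prod_{p\in\sigma}v_p$, $\sigma\notin L$, and $v_pT_p=\Bbbk v_p\subset S_p$. Expanding the tensor product therefore splits $R(L(J))$ into $R$ and complexes having some $N_p$ as a tensor factor. The latter are contractible. ∎

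For a set $I$ of vertices, let $R_I$ be spanned by the monomials
$$
\prod_{p\in\sigma}v_p\prod_{p\in I\setminus\sigma}u_p,\qquad \sigma\in L_I .
$$
Then $R=\bigoplus_IR_I$ as complexes. The product $R_IR_{I'}$ lies in $R_{I\cup I'}$, and is zero if $I$ meets $I'$.

Send the displayed monomial to the cochain dual to $\sigma$, with the usual sign. This identifies $R_I$ with the shifted augmented cochain complex of $L_I$, and gives Hochster's formula [BP, §3.2]:
$$
H^{N(I)+q+1}(R_I)\cong\widetilde H^q(L_I),\qquad N(I)=\sum_{p\in I}(2m_p-1). \tag{2}
$$

Write
$$
x_i=u_i,\qquad X_i=v_i,\qquad y_i=u_{i'},\qquad Y_i=v_{i'}.
$$
Their degrees are $2s-1$, $2s$, $1$ and $2$. By (1),
$$
X_iY_j=0\qquad\text{if } i\le j \text{ and } (i,j)\neq(1,n). \tag{3}
$$
The classes in Theorem 2 are $\alpha_i=[X_iy_i]$.

Since these classes have odd degree, the definition of their Massey product takes the following form. A *defining system* is a strictly upper triangular $(n+1)\times(n+1)$ matrix $C=(c_{ij})$ over $R$ such that
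$$
\deg c_{ij}=2s(j-i)+1,\qquad [c_{i,i+1}]=\alpha_i,\qquad dC+C^2=\omega(C)\,E_{1,n+1}
$$
for some $\omega(C)\in R$. Here the $E_{ij}$ are the matrix units. The element $\omega(C)$ is a cocycle, and its class is the *value* of $C$. The Massey product is the set of all values.

We call $j-i$ the *length* of the position $(i,j)$, and $(1,n+1)$ the *corner*. The system is *multigraded* if $c_{ij}\in R_{V_{ij}}$ for all $i<j$, where
$$
V_{ij}=\{k,k' : i\le k<j\}.
$$

## 3. A defining system with nonzero value

Put $t_k=x_ky_k$. This element has even degree $2s$, and $dt_k=X_ky_k-x_kY_k$. From now on, $C$ denotes the matrix with entries
$$
\boxed{\,c_{ij}=X_iy_i\,t_{i+1}\cdots t_{j-1}\,}\qquad(1\le i<j\le n+1).
$$
Since $X_iy_i$ is a cocycle of odd degree,
$$
dc_{ij}=-\sum_{i<k<j}c_{ik}\,(X_ky_k-x_kY_k)\,t_{k+1}\cdots t_{j-1}.
$$
The terms containing $X_ky_k$ add up to $-\sum_kc_{ik}c_{kj}$. The term containing $x_kY_k$ has the factor $X_iY_k$. By (3) it vanishes unless $(i,k)=(1,n)$, which forces $j=n+1$. Therefore
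$$
dC+C^2=\omega E_{1,n+1},\qquad \omega=X_1y_1\,t_2\cdots t_{n-1}\,x_nY_n .
$$
So $C$ is a multigraded defining system.

As a cochain on $K$, the monomial $\omega$ is, up to sign, dual to the edge $\{1,2n\}$. It takes the value $\pm1$ on the cycle $1,2,\dots,2n,1$ of $K$. Hence $\Omega:=[\omega]\ne0$.

## 4. Uniqueness: proof of (a)

The next lemma is the classical device of changing an entry by a coboundary (compare [Kr, Theorem 3]). We write it in the language of connections used in [Ma, BT].

**Lemma 4.** *Let $B$ be a defining system, let $i<j$, and let $h\in R$ have degree $2s(j-i)$. There is a defining system with the same value in which $b_{ij}$ is replaced by $b_{ij}+dh$ and all other entries of length at most $j-i$ are unchanged. It is multigraded if $B$ is multigraded and $h\in R_{V_{ij}}$.*

*Proof.* Put $g=1+hE_{ij}$ and
$$
\widetilde B=g^{-1}Bg+g^{-1}dg=B+dh\,E_{ij}+h\,(BE_{ij}-E_{ij}B).
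$$
The last term affects only longer entries. The entries of $g$ are even and those of $B$ are odd, so the Leibniz rule gives
$$
d\widetilde B+\widetilde B^2=g^{-1}(dB+B^2)\,g=\omega(B)E_{1,n+1}.
$$
The last assertion is clear from the formula for $\widetilde B$. ∎

For any defining system $B$, subtracting the equations for $B$ and $C$ gives
$$
d(b_{ij}-c_{ij})+\sum_{i<k<j}(b_{ik}b_{kj}-c_{ik}c_{kj})=
\begin{cases}\omega(B)-\omega&\text{at the corner,}\\ 0&\text{elsewhere.}\end{cases} \tag{4}
$$

Let $B$ be multigraded. We make it agree with $C$ outside the corner, one entry at a time, in order of increasing length.

If $j-i=1$, then $b_{ij}-c_{ij}$ is exact, since both entries represent $\alpha_i$.

Suppose $j-i\ge2$ and all shorter entries agree. By (4), $b_{ij}-c_{ij}$ is a cocycle. By (2), its class lies in $\widetilde H^0(K_{V_{ij}})$. This group is zero, because the vertices of $K_{V_{ij}}$ form two simplices joined by the edge $\{i+1,i'\}$. So the difference is again exact.

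In both cases Lemma 4 arranges $b_{ij}=c_{ij}$ without changing the value. At the end, (4) at the corner shows that the value is $\Omega$. ∎

This argument applies verbatim to multigraded systems in the larger algebra $R(L(J))$ used in [L2], because the map of Lemma 3 is a quasi-isomorphism in each multidegree. The proof of Theorem 1 in the convention of [L2] is now complete.

## 5. Arbitrary defining systems: proof of (b) and (c)

An arbitrary system may differ from $C$ by non-exact cocycles in other multidegrees. We order the multidegrees so that all these cocycles lie on one side of zero. Their products then cannot return to the multidegree of $\omega$. Graded and arbitrary defining systems are compared in a similar spirit, for Lie algebras, in [Mi].

For a vertex set $I$, let $a$ be the number of its vertices among $1,\dots,n$, and $b$ the number among $1',\dots,n'$. Define its *weight* by
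$$
\operatorname{wt}(I)=\Big(\,|I\setminus[2n]|,\ \ a-b,\ \ \sum_{j'\in I}j-\sum_{i\in I\cap[n]}i\,\Big)\in\mathbb Z^3,
$$
and order $\mathbb Z^3$ lexicographically. Weight is additive on disjoint unions, so it grades $R$, and $d$ preserves it. The elements $c_{ij}$ and $\omega$ have weight zero. Let $R_+$ be the sum of the $R_I$ of positive weight.

**Lemma 5.** *For every $I\subseteq[2n]$ and $q\ge2$, we have $\widetilde H^q(K_I)=0$.*

*Proof.* Let $D$ be the complex of subsets of $[2n]$ of diameter less than $n$. By (1), $K$ is $D$ together with the single edge $\{1,2n\}$.

In $D_I$, the link of the least vertex is a simplex or is empty. Deleting that vertex therefore preserves the homotopy type or removes an isolated point. By induction, all components of $D_I$ are contractible. Adding one edge creates no cohomology in degrees $q\ge2$. ∎

**Lemma 6.** *If $2s>n$, $k\ge2$ and $\operatorname{wt}(I)\le0$, then $H^{2sk+1}(R_I)=0$.*

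*Proof.* The weight condition gives $I\subseteq[2n]$ and $a\le b$. Suppose the group is nonzero. Then $I\neq\varnothing$, and by (2) the group is $\widetilde H^q(K_I)$, where $2sk+1=(2s-1)a+b+q+1$. Equivalently,
$$
2s(k-a)=(b-a)+q.
$$
We have $a\ge1$, since otherwise $K_I$ is a simplex. Also $q\in\{0,1\}$ by Lemma 5. So the right side lies between $0$ and $n<2s$, and must be zero. Thus $q=0$ and $a=b=k$.

Now $K_I$ is disconnected, so no edge joins its two simplices. By (1), $i\le j$ whenever $i\in I\cap[n]$ and $j'\in I$. There are $k\ge2$ distinct indices of each kind, so the sum of the $j$ strictly exceeds the sum of the $i$. Hence $\operatorname{wt}(I)>0$, a contradiction. ∎

**Proof of (b).** Let $B$ be any defining system. We repeat the argument of §4 modulo $R_+$.

Consider a position $(i,j)$ other than the corner, and suppose that all shorter entries of $B-C$ lie in $R_+$. Since the entries of $C$ have weight zero, (4) gives $d(b_{ij}-c_{ij})\in R_+$. So the part of $b_{ij}-c_{ij}$ of weight $\le0$ is a cocycle.

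This cocycle is exact: by Lemma 6 if $j-i\ge2$, and because $b_{ij}-c_{ij}$ is exact if $j-i=1$. Lemma 4 removes it without changing the value.

Proceeding by increasing length, we obtain $b_{ij}-c_{ij}\in R_+$ everywhere outside the corner. Then (4) at the corner gives
$$
[\omega(B)]\in\Omega+H^{2sn+2}(R_+). \tag{5}
$$
So the weight-zero component of every value is $\Omega\ne0$. ∎

**Proof of (c).** By (5), it suffices to show that $H^{2sn+2}(R_I)\neq0$ forces $I=[2n]$, which has weight zero. Suppose this group is nonzero. By (2), it equals $\widetilde H^q(L_I)$ with $N(I)+q+1=2sn+2$. In particular $|I|\ge2$ and $q\ge0$.

If $I$ contained an extra vertex $z$, we would have $N(I)+q+1\ge2m_z+1>2sn+2$. So $I\subseteq[2n]$, and Lemma 5 gives
$$
2sn+2=(2s-1)a+b+q+1\le(2s-1)n+n+2.
$$
Equality holds, so $a=b=n$. ∎

This completes the proofs of Theorems 1 and 2.

## 6. The hypotheses of (b) and (c) cannot be dropped

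These examples are not needed for the proofs. They show that, for unrestricted parameters, the assertions about $\langle\alpha_1,\dots,\alpha_n\rangle$ in [L1, L2] must be read in the multigraded sense.

**Example 7.** *If $n=2s+2$, the ordinary Massey product contains $0$.* The smallest case is the fourfold product on $\mathcal Z_{P(4)}$.

By (3), the monomials
$$
\beta=X_1y_1\cdots y_{n-1},\qquad \gamma=\pm\,x_2\cdots x_nY_n
$$
are cocycles. Choose the sign so that $\beta\gamma=-\omega$. Their degrees are $4s+1$ and $2s(n-2)+1$, which are the degrees of $c_{13}$ and $c_{3,n+1}$.

We have $\beta c_{3j}=0$, since both factors involve the vertex $3'$. Likewise $c_{i3}\gamma=0$, since both involve the vertex $2$. So $B=C+\beta E_{13}+\gamma E_{3,n+1}$ is a defining system with
$$
dB+B^2=(\omega+\beta\gamma)E_{1,n+1}=0.
$$

**Example 8.** *For $P(3,s)$ with both extra multiplicities equal to $s$, the ordinary triple product has more than one element.*

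Let $z$ be the vertex created by cutting $F_1\cap F_{2'}$. It is not adjacent to $2$, because $F_2\cap F_{2'}=\varnothing$. Hence $\beta=X_2y_2y_3u_z$ is a cocycle of degree $4s+1$.

The defining system $C+\beta E_{24}$ has value $\Omega+[X_1y_1\beta]$. Up to sign, $X_1y_1\beta$ is dual to the edge $\{1,2\}$ in the full subcomplex on $\{1,2,1',2',3',z\}$. It takes the value $\pm1$ on the cycle $1,2,1',3',1$, so its class is nonzero.

Thus in the ordinary convention some restriction on the free multiplicities, such as the one in (c), is unavoidable for these classes. I make no claim about ordinary strictness of other products when those multiplicities are small.
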